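\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\title{A multipartite version of the Corr\'adi--Hajnal theorem\\ for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect $K_{k+1}^k$-matching in a $k$-uniform hypergraph is a partition of the
vertex set into complete subhypergraphs on $k+1$ vertices. Let $k\ge3$ and let
$H$ be a $(k+1)$-partite $k$-uniform hypergraph whose classes have the same large
size~$n$. We prove that $H$ has a perfect $K_{k+1}^k$-matching if any $k-1$
vertices from distinct classes have more than $kn/(k+1)$ neighbours in each of
the two remaining classes. If $k$ or $k+1$ is a prime power, then this determines
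the threshold exactly when $k+1$ does not divide~$n$, and to within one
otherwise. The case $k=3$ confirms a prediction of Lo and Markstr\"om.
\end{abstract}

\section{Introduction}

A \emph{perfect $K_t$-matching} of a graph is a collection of disjoint copies of
$K_t$ covering every vertex. Corr\'adi and Hajnal~\cite{CH} (for $t=3$) and
Hajnal and Szemer\'edi~\cite{HS} (for all~$t$) proved that minimum degree
$(t-1)N/t$ forces one in any graph whose order $N$ is a multiple of~$t$.
Fischer~\cite{Fi} proposed a multipartite analogue. Magyar and Martin~\cite{MM}
settled it for triangles in large graphs, and asymptotic solutions for all $t$
were given by Lo and Markstr\"om~\cite{LM} and by Keevash and
Mycroft~\cite{KM1}. The following sharp form is now known.

\begin{thm}[Keevash and Mycroft~\cite{KM2}]
Let $t\ge2$ and let $n$ be sufficiently large. A $t$-partite graph with classes
of size $n$ has a perfect $K_t$-matching if every vertex has at least
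$(t-1)n/t+1$ neighbours in each other class.
\end{thm}

Our subject is the corresponding problem for hypergraphs, which was raised
in~\cite{LM}. A \emph{$k$-graph} is a $k$-uniform hypergraph, and $K_t^k$ is the
complete $k$-graph on $t$ vertices. Given disjoint classes $V_1,\dots,V_t$, a set
is \emph{legal} if it has at most one vertex in each class, and \emph{balanced}
if it has equally many vertices in each class. A $k$-graph $H$ on
$V=V_1\cup\dots\cup V_t$ is \emph{$t$-partite} if all its edges are legal. Let
$\widetilde\delta_{k-1}(H)$ be the largest $d$ such that, for every legal
$(k-1)$-set $S$ and every class $V_i$ missing~$S$, at least $d$ vertices of $V_i$
form an edge with~$S$.

\begin{dfn}
For $2\le k\le t$, let $\phi^k(t,n)$ be the least integer $d$ such that every
$t$-partite $k$-graph $H$ with classes of size $n$ and
$\widetilde\delta_{k-1}(H)\ge d$ has a perfect $K_t^k$-matching.
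\end{dfn}

The case $t=k$ concerns perfect matchings. Here K\"uhn and Osthus~\cite{KO} and
Aharoni, Georgakopoulos and Spr\"ussel~\cite{AGS} showed that the threshold is
about $n/2$; see~\cite{HLWY} for recent work on vertex degrees. To our knowledge,
$\phi^k(t,n)$ has not been determined, even asymptotically, for any pair with
$3\le k<t$. Lo and Markstr\"om~\cite{LM} gave a general upper bound, which is
$(1-1/(3k-2)+o(1))n$ when $t=k+1$, and predicted that $\phi^3(4,n)=3n/4+o(n)$.

Without the partite structure, the codegree threshold for perfect
$K_t^k$-matchings with $k\ge3$ is known for $t=k$, by R\"odl, Ruci\'nski and
Szemer\'edi~\cite{RRS}, and for $K_4^3$. The latter is due to Lo and
Markstr\"om~\cite{LM2} asymptotically and to Keevash and Mycroft~\cite{KM1}
exactly, the lower bound coming from Pikhurko~\cite{Pi}. Delcourt, Henderson,
Lesgourgues and Postle~\cite{DHLP} recently obtained bounds for fixed $k$ and
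large~$t$, and they survey the problem.

We treat the case $t=k+1$, which is the hypergraph analogue of a triangle, in
every uniformity.

\begin{thm}\label{thm:main}
For every $k\ge3$ there is an integer $n_0$ such that the following holds. If $H$
is a $(k+1)$-partite $k$-graph with classes of size $n\ge n_0$ and
$\widetilde\delta_{k-1}(H)>kn/(k+1)$, then $H$ has a perfect
$K_{k+1}^k$-matching.
\end{thm}

Two constructions, both based on linear codes of codimension two, show that this
is sharp for infinitely many~$k$.

\begin{thm}\label{thm:value}
Let $k\ge3$ and let $n$ be sufficiently large.
\begin{itemize}
\item[$(i)$] If $k$ or $k+1$ is a prime power, then
\[
\left\lceil\frac{kn}{k+1}\right\rceil\le\phi^k(k+1,n)\le
\left\lfloor\frac{kn}{k+1}\right\rfloor+1 .
\]
In particular, $\phi^k(k+1,n)=\lceil kn/(k+1)\rceil$ if $k+1$ does not
divide~$n$.
\item[$(ii)$] For every prime power $q\le k$, we have
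$\phi^k(k+1,n)\ge\bigl(1-\frac{k}{q(k+1)}\bigr)n-q$.
\end{itemize}
\end{thm}

Part $(i)$ covers all $3\le k\le13$, and so it proves the prediction for
$\phi^3(4,n)$. By $(ii)$ and the prime number theorem, the threshold is
$(1-(1+o_k(1))/k)n$ for all~$k$. We do not determine its precise constant when
neither $k$ nor $k+1$ is a prime power, and we prove nothing for $t\ge k+2$.

There is also a consequence for $k$-graphs that are not partite. Write
$\delta_{k-1}(H)$ for the least number of edges containing a $(k-1)$-set.

\begin{cor}\label{cor:general}
Let $k\ge3$ and let $N$ be a sufficiently large multiple of $k+1$. Every
$k$-graph $H$ of order $N$ with
$\delta_{k-1}(H)\ge kN/(k+1)+(k+1)\sqrt{N\ln N}$ has a perfect
$K_{k+1}^k$-matching.
\end{cor}

The coefficient $1-1/(k+1)$ improves the coefficient $1-1/(2k-1)$ that follows
from the work of Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS}. It is
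optimal for $k=3$, and we make no such claim for larger~$k$.

We now describe the proof. In the language of Keevash and Mycroft~\cite{KM1}, we
must rule out space barriers and divisibility barriers. We handle space through
fractional matchings, as in~\cite{AFHRRS,KM1,LM}, with a separate argument for
hypergraphs that are close to a space barrier. The almost perfect matching is
completed by the absorption technique~\cite{RRS}, in the lattice form developed
by Han~\cite{Han}.

Divisibility is the main difficulty. The usual argument shows that any two
vertices of a class can replace each other in many cliques. This imposes $2k-1$
codegree conditions on a single vertex, and so it needs codegree
$(1-1/(2k-1))n$. Our new ingredient, Lemma~\ref{lma:key}, is global instead.
Suppose that the vertices are labelled by elements of a group so that all cliques
have sum zero. We show that the average density of non-edges is the same over the
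label patterns with sum zero as over the other patterns. The codegree condition
forces the first average to be smaller than the second. The count is accurate
enough to give an exact threshold.

Section~\ref{sec:frac} deals with fractional matchings. In
Section~\ref{sec:proof} we deduce the results above from an absorption lemma and
an extremal lemma, which are proved in Sections~\ref{sec:abs} and~\ref{sec:ext}.
The standard part of the absorption argument is in Appendix~\ref{sec:app}.

\section{Perfect fractional $K_{k+1}^k$-matchings}\label{sec:frac}

From now on $k\ge3$ and $t=k+1$. Unless stated otherwise, $H$ is a $t$-partite
$k$-graph with classes $V_1,\dots,V_t$ of size~$n$, and
\[
D=n-\widetilde\delta_{k-1}(H).
\]
The hypothesis of Theorem~\ref{thm:main} then reads $tD<n$. A \emph{transversal}
is a legal $t$-set, and an \emph{$i$-face} is a legal $k$-set missing~$V_i$. A
\emph{clique} is a transversal all of whose $t$ faces are edges. A vertex
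$v\in V_i$ \emph{extends} an $i$-face $e$ if $e\cup\{v\}$ is a clique. A
\emph{matching} is a set of disjoint cliques, and a set is \emph{tileable} if it
is the vertex set of a matching. A \emph{perfect fractional matching} gives
non-negative weights to the cliques so that the total weight at every vertex
is~$1$. We write $[t]=\{1,\dots,t\}$, and $a\ll b$ means that $a>0$ is
sufficiently small in terms of~$b$.

\begin{prp}\label{prp:basic}
If $tD<n$, then every edge has at least $n-kD>n/t$ extensions, and every vertex
lies in at least $n^k/(2t)$ cliques.
\end{prp}

\begin{proof}
Each of the $k$ subsets of size $k-1$ of an edge excludes at most $D$ vertices.
Given a vertex, add $k-2$ vertices from fixed further classes, complete them to
an edge in one of at least $n-D\ge n/2$ ways, and extend this edge.
\end{proof}

Our first lower bound is a space barrier.

\begin{prp}\label{prp:space}
Let $q\le k$ be a prime power. There is an $H$ with $D\le kn/(qt)+q$ that has no
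perfect fractional matching. If $q=k$, then we may take
$D\le\lfloor n/t\rfloor+1$.
\end{prp}

\begin{proof}
Let $\Lambda_1,\dots,\Lambda_{q+1}$ be the one-dimensional subspaces of
$\mathbb F_q^2$, and let $\Lambda_i=\mathbb F_q^2$ for $q+1<i\le t$. Choose
$W_i\subseteq V_i$ of size $w=\lfloor kn/t\rfloor+1$ and label its vertices by
the elements of $\Lambda_i$ as evenly as possible. Put $W=\bigcup W_i$. A
$j$-face is a non-edge precisely when $j\le q+1$, the face lies in~$W$, and its
labels have sum in~$\Lambda_j$.

Given $k-1$ vertices of such a $j$-face, the labels forbidden for the last vertex
form a coset of~$\Lambda_j$. Hence $D\le q\lceil w/q^2\rceil\le kn/(qt)+q$. If
$q=k$, then the coset contains just one available label, so
$D\le\lceil w/k\rceil\le\lfloor n/t\rfloor+1$.

The label sum of a transversal in $W$ lies in $\Lambda_j$ for some $j\le q+1$,
and then its $j$-face is a non-edge. So every clique meets $V\setminus W$. As
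$|V\setminus W|<n$, there is no perfect fractional matching.
\end{proof}

For a prime power $k\ge3$, this example shows that the upper bound on the
fractional threshold in~\cite[Theorem~1.6]{LM} (arXiv numbering) does not hold as
stated: for $t=k+1$ that bound is $\lceil(1-1/k)n\rceil+1$. We make no use of it.

We say that $H$ is \emph{$\xi$-extremal} if there are sets $W_i\subseteq V_i$ of
size $\lfloor kn/t\rfloor$ whose union contains at most $\xi n^t$ cliques.
Otherwise there is room to spare, as the next lemma shows.

\begin{lma}\label{lma:frac}
Let $1/n\ll\nu\ll\xi\ll1/k$. Suppose that $tD<n$ and that $H$ is not
$\xi$-extremal. If $U$ is balanced and $|U|\le\nu n$, then $H-U$ has a perfect
fractional matching with all weights at most $\nu^{-t}n^{-k}$.
\end{lma}

\begin{proof}
Put $m=n-|U|/t$, $\rho=\xi/(4t)$, $h=\lceil\nu n\rceil$ and
$b=\lceil(k/t-2\rho)n\rceil$. Any balanced set with $b$ vertices in each class
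contains at least $\xi n^t/2$ cliques. Indeed, enlarging it to
$\lfloor kn/t\rfloor$ vertices in each class adds at most $2t\rho n^t=\xi n^t/2$
cliques.

Consider random cliques $T$ of $H-U$ that take each value with probability at
most $(\nu n)^{-t}$. It suffices to find one with $\mathbb P(v\in T)=1/m$ for all
$v\notin U$. The possible vectors $(\mathbb P(v\in T))_v$ form a compact convex
set. By the separation theorem, it is enough to find, for each
$w:V\setminus U\to\mathbb R$, such a $T$ with
\begin{equation}\label{eqn:dual}
\mathbb E\sum_{v\in T}w(v)\le\frac1m\sum_{v\notin U}w(v).
\end{equation}

Number each set $V_i\setminus U$ from $1$ to $m$ in non-decreasing order of~$w$.
With probability~$\rho$, let $T$ be a uniformly random clique on the first $b$
vertices of the classes. With probability $1-\rho$, go through the classes in a
uniformly random cyclic shift of their order. In each class, pick a uniformly
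random vertex among the first $h$ that create no non-edge with the earlier
choices. The first $k-1$ vertices picked have numbers uniform in~$[h]$, the next
has number at most $n/t+h$, and the last has number at most $kn/t+h\le m$. In
both cases each clique has probability at most $(\nu n)^{-t}$.

Fix~$i$, and let $F(y)$ be the probability that the vertex of $T$ in $V_i$ has
number at most~$y$. Since $(k-1)/t\ge1/2$, for $y\in[m]$ we have
\[
F(y)\ge
\begin{cases}
\frac12(1-\rho)\min\{1,y/h\}&\text{if }y<n/t+h,\\
(1-\rho)k/t&\text{if }n/t+h\le y<b,\\
k/t+\rho/t&\text{if }b\le y<kn/t+h,\\
1&\text{otherwise.}
\end{cases}
\]
As $t\ge4$, $m\ge(1-\nu)n$ and $\nu\ll\rho\ll1/t$, each bound is at least $y/m$.
So the number of this vertex is stochastically at most a uniform element
of~$[m]$, and \eqref{eqn:dual} follows.
\end{proof}

To pass to an integer matching we use the following form of the theorem of
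Frankl, R\"odl and Pippenger.

\begin{thm}[Kahn~\cite{Ka}]\label{thm:kahn}
For all $t$ and $\eta>0$ there is $\tau>0$ with the following property. Suppose
that the edges of a $t$-graph have non-negative weights of total~$m$, with total
at most $1$ at each vertex and at most $\tau$ at each pair of vertices. Then it
has at least $(1-\eta)m$ disjoint edges.
\end{thm}

In Lemma~\ref{lma:frac} the weight at a pair of vertices is at most
$\nu^{-t}/n$. Applying Theorem~\ref{thm:kahn} to the $t$-graph of cliques gives
the following.

\begin{cor}\label{cor:almost}
Under the assumptions of Lemma~\ref{lma:frac}, if also $1/n\ll\eta$, then $H-U$
has a matching that covers all but at most $\eta n$ of its vertices.\qed
\end{cor}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:value}}
\label{sec:proof}

Our second lower bound is a divisibility barrier.

\begin{prp}\label{prp:div}
If $t$ is a prime power, then there is an $H$ with $D\le\lfloor n/t\rfloor+1$
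that has no perfect matching.
\end{prp}

\begin{proof}
Index the classes by $\mathbb F_t$ and put $d=\lfloor n/t\rfloor+1$. Label each
class by elements of $\mathbb F_t$, using each label at most $d$ times. Since
$td>n$, some label is used fewer than $d$ times in a given class. After changing
one label to it if necessary, the sum of all labels is non-zero. A $j$-face with
labels $(x_i)_{i\ne j}$ is a non-edge precisely when
$\sum_{i\ne j}(i-j)x_i=0$. Then $D\le d$.

If a transversal has labels $(x_i)$ with $\sigma=\sum x_i\ne0$, then its $j$-face
is a non-edge for $j=\sigma^{-1}\sum ix_i$. So every clique has label sum zero,
and $V$ is not tileable.
\end{proof}

For the upper bound we need two lemmas, whose proofs are given in the next two
sections.

\begin{lma}[Absorption lemma]\label{lma:abs}
Let $1/n\ll\eta\ll\nu\ll1/k$ and suppose that $tD<n$. Then there is a balanced
set $U$ with $|U|\le\nu n$ such that $U\cup Y$ is tileable for every balanced
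$Y\subseteq V\setminus U$ with $|Y|\le\eta n$.
\end{lma}

\begin{lma}[Extremal lemma]\label{lma:ext}
Let $1/n\ll\xi\ll1/k$. If $tD<n$ and $H$ is $\xi$-extremal, then $H$ has a
perfect matching.
\end{lma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $1/n\ll\eta\ll\nu\ll\xi\ll1/k$. By Lemma~\ref{lma:ext} we may assume that
$H$ is not $\xi$-extremal. Take $U$ from Lemma~\ref{lma:abs}. By
Corollary~\ref{cor:almost}, some matching in $H-U$ leaves an uncovered set
$Y\subseteq V\setminus U$ of size at most $\eta n$. This set is balanced, so
$U\cup Y$ is tileable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
The upper bound is Theorem~\ref{thm:main}. If $k$ or $t$ is a prime power, then
Proposition~\ref{prp:space} or Proposition~\ref{prp:div} gives
$\phi^k(t,n)\ge n-\lfloor n/t\rfloor=\lceil kn/t\rceil$. Part $(ii)$ follows from
Proposition~\ref{prp:space}.
\end{proof}

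\begin{proof}[Proof of Corollary~\ref{cor:general}]
Split the vertices uniformly at random into $t$ classes of size $n=N/t$. For a
given $(k-1)$-set and a given class, the number of vertices of the class that do
not form an edge with the set is hypergeometric with mean at most
$n/t-\sqrt{N\ln N}$. By Hoeffding's inequality it is at least $n/t$ with
probability at most $N^{-2t}$. So for some partition the legal edges form a
$t$-partite $k$-graph with $tD<n$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Proof of Lemma~\ref{lma:abs}}\label{sec:abs}

Throughout this section we assume that $tD<n$. A \emph{labelling} is a map $\chi$
from $V$ to an abelian group such that every non-empty set of the form
$\{v\in V_i:\chi(v)=\gamma\}$ has at least $n/(8t^2)$ vertices. We write $S_i$
for the set of values taken on~$V_i$, and $\chi(X)=\sum_{v\in X}\chi(v)$. A
clique $T$ is \emph{null} if $\chi(T)=0$.

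Lattice absorption reduces the problem to the study of one labelling. The proof
of the next lemma is in Appendix~\ref{sec:app}.

\begin{lma}\label{lma:lattice}
Let $1/n\ll\eta\ll\nu\ll\mu\ll1/k$. There is a labelling $\chi$ with the
following properties.
\begin{itemize}
\item[$(i)$] All but at most $\mu n^t$ cliques are null.
\item[$(ii)$] For every set $X$ of at most $t^2$ vertices, there is a tileable
set $U'\subseteq V\setminus X$ with $|U'|\le\nu n$ such that $U'\cup Y$ is
tileable whenever $Y\subseteq V\setminus U'$, $|Y|\le\eta n$ and $\chi(Y)=0$.
\end{itemize}
\end{lma}

We first show that only a small finite group is involved. We use Kneser's
theorem~\cite{Kn}: if $A$ and $B$ are finite non-empty subsets of an abelian
group and $G$ is the stabiliser of $A+B$, then $|A+B|\ge|A+G|+|B+G|-|G|$.

\begin{lma}\label{lma:group}
Let $1/n\ll\mu\ll1/k$, and let $\chi$ be a labelling for which all but at most
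$\mu n^t$ cliques are null. Then there is a subgroup $G$ with $|G|\le t+1$ such
that $\chi(T)\in G$ for every transversal~$T$. Moreover, each $S_i$ lies in a
coset of $G$ and satisfies $2|G|/3<|S_i|\le t$.
\end{lma}

\begin{proof}
Put $c=1/(8t^2)$. Let $\gamma\in S_i$ and let $P$ be the set of vertices of $V_i$
with label~$\gamma$. By Proposition~\ref{prp:basic}, at least $|P|n^k/(4t)$ null
cliques meet~$P$. So at least $n^k/(4t)$ edges $e$ are $i$-faces with
$\chi(e)=-\gamma$. Each has at least $n/t-|P|$ extensions outside~$P$, and none
of the resulting cliques is null. Hence $|P|\ge(1/t-4t\mu)n$. We conclude that
\begin{equation}\label{eqn:values}
|S_i|\le t\qquad\text{and}\qquad -S_i\subseteq\sum_{l\ne i}S_l .
\end{equation}

Next let $i\ne j$ and $s\in\sum_{l\ne i,j}S_l$. Let $Y$ be the set of $y\in V_i$
with $s+\chi(y)\notin-S_j$. There are at least $(cn)^{k-1}$ legal $(k-1)$-sets
outside $V_i\cup V_j$ with label sum~$s$. Each forms an edge with at least
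$|Y|-D$ vertices of~$Y$, and no clique containing such an edge is null. Thus
$(cn)^{k-1}(|Y|-D)n/t\le\mu n^t$, that is,
\begin{equation}\label{eqn:Y}
|Y|\le(1/t+\zeta)n,\qquad\text{where }\zeta=t\mu/c^{k-1}.
\end{equation}

Choose $j$ with $m=|S_j|$ least. Given distinct $a,b\ne j$, pick
$i\notin\{a,b,j\}$, and fix a label in each remaining class. Let $s_0$ be the sum
of these labels. Count the pairs $(s,y)\in(S_a+S_b)\times V_i$ with
$s_0+s+\chi(y)\in-S_j$. Each $y$ is in at most $m$ pairs, so \eqref{eqn:Y} gives
\[
|S_a+S_b|\le\frac{m}{1-1/t-\zeta}<\min\{3m/2,\,t+2\},
\]
where we used $m\le t$, $t\ge4$ and $\zeta\ll1/t$.

Let $G$ be the stabiliser of $S_a+S_b$. If $S_a$ met two cosets of~$G$, then
Kneser's theorem would give $|S_a+S_b|\ge|S_a|/2+|S_b|\ge3m/2$. The same applies
to~$S_b$. So $S_a+S_b$ is a single coset of~$G$, whence $|G|\le t+1$ and
$m>2|G|/3$. It follows that $G$ is generated by $S_a-S_a$, and also by
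$S_b-S_b$. Therefore $G$ does not depend on $a$ and~$b$. Every $S_l$ with
$l\ne j$ lies in a coset of~$G$, and by \eqref{eqn:values} so does~$S_j$. Thus
the sums of all transversals lie in one coset, and this coset contains~$0$.
\end{proof}

We now come to the key lemma. It says that a non-trivial labelling is violated by
many cliques, even after $k-1$ vertices are deleted.

\begin{lma}\label{lma:key}
Let $1/n\ll\delta\ll1/k$. Let $\chi$ be a labelling, and let $Z$ be a set of at
most $k$ vertices such that fewer than $\delta n^k$ cliques of $H-Z$ are not
null. Then the following hold.
\begin{itemize}
\item[$(a)$] There is $j\in[t]$ with $\sum_{l\ne j}S_l\subseteq-S_j$.
\item[$(b)$] If $|Z|<k$, then $|S_i|=1$ for all $i\in[t]$.
\end{itemize}
\end{lma}

\begin{proof}
For $\gamma\in S_i$, let $P_i(\gamma)$ be the set of vertices of $V_i\setminus Z$
with label~$\gamma$. Then $|P_i(\gamma)|\ge cn$, where $c=1/(9t^2)$. By
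Proposition~\ref{prp:basic}, at least $|P_i(\gamma)|n^k/(4t)$ null cliques of
$H-Z$ meet $P_i(\gamma)$. So at least $n^k/(4t)>\delta n^k$ edges of $H-Z$ are
$i$-faces with label sum $-\gamma$. For one of these edges, every clique of $H-Z$
containing it is null. Its extensions outside $Z$ all have label~$\gamma$, so
\begin{equation}\label{eqn:size}
|P_i(\gamma)|\ge n-kD-|Z\cap V_i| .
\end{equation}

Suppose that $Z\cap V_i=\emptyset$ and $j\ne i$, and take any $\gamma_l\in S_l$
for $l\ne j$. By \eqref{eqn:size} we have $|P_i(\gamma_i)|>D$. Hence
$\prod_{l\ne j}P_l(\gamma_l)$ contains at least $(cn)^{k-1}$ edges. They lie in
at least $(cn)^k>\delta n^k$ cliques of $H-Z$, one of which must be null.
Therefore
\begin{equation}\label{eqn:closed}
\sum_{l\ne j}S_l\subseteq-S_j .
\end{equation}
Since $Z$ misses some class, this proves~$(a)$.

Now let $|Z|<k$. Then $Z$ misses two classes, so \eqref{eqn:closed} holds for
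every~$j$. Suppose for a contradiction that $|S_i|>1$ for some~$i$. A
\emph{pattern} is an element $g=(\gamma_1,\dots,\gamma_t)$ of
$S_1\times\dots\times S_t$, and it is \emph{null} if its entries have sum zero.
Both null and non-null patterns exist. Let $f_j(g)$ be the proportion of
non-edges in $\prod_{l\ne j}P_l(\gamma_l)$, and put $f=f_1+\dots+f_t$. Thus
$f(g)$ is the expected number of non-edges among the faces of a random
transversal in $\prod_lP_l(\gamma_l)$. With $\delta'=\delta/c^t$, we have
\begin{equation}\label{eqn:nonnull}
f(g)\ge1-\delta'/n\qquad\text{for every non-null pattern }g,
\end{equation}
because fewer than $\delta n^k$ of these transversals are cliques.

By \eqref{eqn:closed}, forgetting the $j$th entry is a bijection from the null
patterns to $\prod_{l\ne j}S_l$. The function $f_j$ does not depend on that
entry. So $f_j$ has the same average over the null patterns as over all patterns.
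The same is then true of~$f$. Hence \emph{the averages of $f$ over the null and
the non-null patterns are equal}. By \eqref{eqn:nonnull}, we may fix a null
pattern $g=(\gamma_1,\dots,\gamma_t)$ with $f(g)\ge1-\delta'/n$.

Let $g[i,\gamma]$ be obtained from $g$ by changing its $i$th entry to~$\gamma$.
By the definition of~$D$, and since $f_i$ does not depend on the $i$th entry,
\[
\sum_{\gamma\in S_i}|P_i(\gamma)|\,f_j(g[i,\gamma])\le
\begin{cases}D&\text{if }j\ne i,\\ nf_i(g)&\text{if }j=i.\end{cases}
\]
Summing over $i$ and $j$ gives
\begin{equation}\label{eqn:upper}
\sum_{i\in[t]}\sum_{\gamma\in S_i}|P_i(\gamma)|\,f(g[i,\gamma])\le nf(g)+tkD .
\end{equation}
Put $p=\sum_i|P_i(\gamma_i)|$. The pattern $g[i,\gamma]$ is non-null unless
$\gamma=\gamma_i$. So by \eqref{eqn:nonnull}, the left side of \eqref{eqn:upper}
is at least $pf(g)+(tn-|Z|-p)-t\delta'$. Rearranging, we obtain
\begin{equation}\label{eqn:final}
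(p-n)(f(g)-1)\le|Z|-k(n-tD)+t\delta'\le-1+t\delta' .
\end{equation}
On the other hand, \eqref{eqn:size} gives $p-n\ge k(n-tD)-|Z|>0$, and clearly
$p-n\le tn$. So the left side of \eqref{eqn:final} is at least $-t\delta'$. This
is a contradiction, as $2t\delta'<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:abs}]
Choose $\mu$ and $\delta$ with $\nu\ll\mu,\delta\ll1/k$. Let $\chi$ be given by
Lemma~\ref{lma:lattice} with $\nu/2$ and $2\eta$ in place of $\nu$ and~$\eta$,
and let $G$ be given by Lemma~\ref{lma:group}.

\begin{clm}\label{clm:sums}
There are disjoint cliques $T_1,\dots,T_r$ with $r\le t$ such that every element
of $G$ equals $\sum_{h\in I}\chi(T_h)$ for some $I\subseteq[r]$.
\end{clm}

\begin{proof}[Proof of claim]
We choose $g_1,g_2,\dots\in G$ in turn, so that the set $\Sigma_h$ of subset sums
of $g_1,\dots,g_h$ grows at each step. Here $\Sigma_0=\{0\}$. Each $g_h$ will
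satisfy one of the following.
\begin{itemize}
\item[$(1)$] There are $t^2$ disjoint cliques with label sum~$g_h$.
\item[$(2)$] Some vertex $z_h$, different from those chosen earlier, lies in at
least $\delta n^k/t^4$ cliques with label sum~$g_h$.
\end{itemize}
Suppose that $g_1,\dots,g_h$ have been chosen and $\Sigma_h\ne G$. Let $Z$ be the
set of vertices chosen so far under~$(2)$. Then
\[
|Z|\le h\le|\Sigma_h|-1\le|G|-2\le k .
\]
The stabiliser $G'$ of $\Sigma_h$ is a proper subgroup of~$G$. We claim that at
least $\delta n^k$ cliques $T$ of $H-Z$ have $\chi(T)\notin G'$. If not, we apply
Lemma~\ref{lma:key} to the labelling $\chi$ modulo~$G'$.

If $|Z|<k$, then $(b)$ says that $S_1$ lies in a coset of~$G'$. This contradicts
$|S_1|>2|G|/3$. If $|Z|=k$, then $|\Sigma_h|=t$ and $|G|=t+1$. As $|G'|$ divides
both numbers, $G'$ is trivial. Each $S_l$ fills more than half of a coset of~$G$,
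so the sum of two or more of these sets is a whole coset. Now $(a)$ gives
$|G|\le|S_j|\le t$, again a contradiction.

So at least $\delta n^k/t$ cliques of $H-Z$ have the same label sum
$g_{h+1}\in G\setminus G'$. Either $t^2$ of them are disjoint, or they all meet a
set of fewer than $t^3$ vertices. Thus $g_{h+1}$ satisfies $(1)$ or~$(2)$. Also
$\Sigma_{h+1}\ne\Sigma_h$, because $g_{h+1}\notin G'$.

After $r\le|G|-1\le t$ steps we have $\Sigma_r=G$. For the indices of kind~$(2)$,
greedily choose disjoint cliques $T_h\ni z_h$ with sum $g_h$ that avoid the other
vertices~$z_{h'}$. This is possible because two vertices lie together in at most
$n^{k-1}$ cliques. Then choose the cliques for the remaining indices one at a
time, using~$(1)$. Fewer than $t^2$ vertices must be avoided at each step.
\end{proof}

Let $X=T_1\cup\dots\cup T_r$, take $U'$ from Lemma~\ref{lma:lattice}$(ii)$, and
put $U=U'\cup X$. Then $U$ is balanced and $|U|\le\nu n$. Let
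$Y\subseteq V\setminus U$ be balanced with $|Y|\le\eta n$. Since $Y$ is a
disjoint union of transversals, $\chi(Y)\in G$. By Claim~\ref{clm:sums} there is
$I\subseteq[r]$ such that $Y'=Y\cup\bigcup_{h\in I}T_h$ has $\chi(Y')=0$. So
$U'\cup Y'$ is tileable, and the cliques $T_h$ with $h\notin I$ cover the rest of
$U\cup Y$.
\end{proof}

\section{Proof of Lemma~\ref{lma:ext}}\label{sec:ext}

We need two results on ordinary perfect matchings. Both concern an $r$-partite
$r$-graph $R$ with classes of size~$m$.

\begin{thm}[Aharoni, Georgakopoulos and Spr\"ussel~\cite{AGS}]\label{thm:AGS}
If $\widetilde\delta_{r-1}(R)>m/2$, then $R$ has $m$ disjoint edges.
\end{thm}

\begin{thm}[Daykin and H\"aggkvist~\cite{DH}]\label{thm:DH}
If every vertex of $R$ lies in more than $(1-1/r)m^{r-1}$ edges, then $R$ has $m$
disjoint edges.
\end{thm}

The plan is to reach a position where every remaining clique should use exactly
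one vertex from outside the sparse set. We then combine the two theorems by
sampling sets of bounded size, an idea that we take from Lang~\cite{La}.

\begin{proof}[Proof of Lemma~\ref{lma:ext}]
Choose an integer $s$ and a constant $\rho$ with
$1/n\ll\xi\ll\rho\ll1/s\ll1/k$. Put $c=t^{-t}$ and $\lambda=2t\xi/\rho$, so that
$\lambda\ll\rho$. Let $W_1,\dots,W_t$ witness that $H$ is $\xi$-extremal. Put
$W=\bigcup W_i$, $C_i=V_i\setminus W_i$ and $C=\bigcup C_i$. As
$|W_j|-D\ge n/t$, for each $i$ at least $2cn^k$ edges inside $W$ are $i$-faces.
Also $|C_i|=\lceil n/t\rceil\le n-kD$, so Proposition~\ref{prp:basic} gives the
following.
\begin{itemize}
\item[$(*)$] If an edge is an $i$-face, then the number of vertices of $C_i$ that
fail to extend it is at most the number of vertices of $W_i$ that extend it.
\end{itemize}
Call a transversal \emph{faulty} if it consists of an edge inside $W$ and a
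vertex of $C$ that does not extend this edge. By $(*)$, at most $t\xi n^t$
transversals are faulty.

For $v\in V$, let $d(v)$ be the number of cliques containing $v$ whose other
vertices all lie in~$W$. Define
\[
A=\{v\in V:d(v)>\rho n^k\},\qquad B=V\setminus A .
\]
Let $E$ consist of $A\cap W$ together with the vertices of $C$ that lie in more
than $\rho n^k$ faulty transversals. Each of these two sets has at most
$t\xi n/\rho$ vertices, so $|E|\le\lambda n$. A vertex $v\in C\setminus E$ has
$d(v)\ge(2c-\rho)n^k$. Hence $A\setminus E=C\setminus E$ and
$B\setminus E=W\setminus E$. In particular, $r=\bigl||A|-n\bigr|\le2\lambda n$.

\begin{clm}\label{clm:balance}
There is a matching $M$ with $|M|\le3\lambda n$ that covers $A\cap E$ and
satisfies $|A\setminus V(M)|=n-|M|$.
\end{clm}

\begin{proof}[Proof of claim]
Suppose first that $|A|<n$. We find $r$ disjoint cliques inside~$B$. If there are
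none, let $M_1$ be a maximal matching inside~$B$, so $|M_1|<r$. Choose $i$ with
$|A\cap V_i|\le(n-r)/t$. At least $cn^k$ edges inside
$W\setminus(E\cup V(M_1))$ are $i$-faces. Each has more than $r/t$ extensions in
$B\cap V_i$, and by maximality these all lie in $V(M_1)$. So some
$v\in V(M_1)\cap V_i\subseteq B$ has $d(v)\ge cn^k/t>\rho n^k$, a contradiction.

Suppose next that $|A|>n$. We find $r$ disjoint cliques with exactly two vertices
in~$A$. Consider transversals $x_1\dots x_t$ in
$C_1\times C_2\times W_3\times\dots\times W_t$. Choose $x_1,\dots,x_{k-1}$
freely, then $x_k$ so that the $t$-face is an edge, and then $x_t$ so that the
$j$-faces with $3\le j\le k$ are edges. There are at least $n/t$ choices at each
step, since $|W_t|-(k-2)D\ge n/t$. This gives at least $cn^t$ transversals.

If a $2$-face $x_1x_3\dots x_t$ of the above form is a non-edge, then it lies in
at least $|W_2|-D\ge n/t$ faulty transversals. These come from the vertices
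$y\in W_2$ for which $yx_3\dots x_t$ is an edge. So there are at most
$t^2\xi n^k$ such non-edges, and likewise for $1$-faces. Thus at least $cn^t/2$
of our transversals are cliques. We greedily choose $r$ disjoint ones that
avoid~$E$.

In each case, including $|A|=n$, we now have $r$ cliques whose removal leaves
exactly $n-r$ vertices of~$A$. Finally, cover each uncovered $v\in A\cap E$ by a
further disjoint clique whose other vertices lie in $W\setminus E\subseteq B$.
This can be done greedily, because $d(v)>\rho n^k$ and $\lambda\ll\rho$. Each of
these cliques has exactly one vertex in~$A$.
\end{proof}

Put $A_i=(A\cap V_i)\setminus V(M)$ and $B_i=(B\cap V_i)\setminus V(M)$. Then
$A_i\subseteq C_i\setminus E$ and $\bigl||A_i|-n/t\bigr|\le5\lambda n$. By
Claim~\ref{clm:balance}, $|B_j|=\sum_{i\ne j}|A_i|$. Partition each $B_j$
uniformly at random into sets $B_j^i$ of size $|A_i|$, for $i\ne j$. Since
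$k\ge3$, we have $D/|B_j|<0.35$. By Hoeffding's inequality for the hypergeometric
distribution, we may fix the partitions so that every legal $(k-1)$-set missing
$V_j$ fails to form an edge with at most $0.4|A_i|$ vertices of~$B_j^i$.

Fix~$i$, and write $X_i=A_i$ and $X_j=B_j^i$ for $j\ne i$. It remains to show
that $X=X_1\cup\dots\cup X_t$ is tileable. Call a transversal in $X$
\emph{defective} if its $i$-face is an edge but it is not a clique.

Every $v\in X$ lies in at most $2\rho n^k$ defective transversals. Indeed, at
most $\lambda n^k$ of them contain a vertex of $E$ other than~$v$. If $v\in X_i$,
then the rest are faulty, so there are at most $\rho n^k$ of them. If
$v\notin X_i$, then in each of the rest the $i$-face lies in $W\cup\{v\}$, and by
$(*)$ there are at most $d(v)\le\rho n^k$ of them.

In particular, at least half of the transversals in $X$ are cliques. After
removing fewer than $s$ disjoint cliques, we may assume that each $X_j$ has size
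$sm$ for some integer $m\ge n/(2ts)$. The bound $0.4|A_i|$ above is at most
$0.41sm$. Split each $X_j$ into $s$ \emph{cells} of size~$m$. Let $R$ be the
$st$-partite $st$-graph whose classes are the cells and whose edges are the
tileable sets with one vertex in each cell.

Fix $v\in X$. Form a set $Y$ from $v$ and an independent uniformly random vertex
of every other cell. The probability that $Y$ contains a defective transversal is
at most $s^t\cdot2\rho n^k/m^k\le2\rho s^t(2ts)^k$. Now let $j\ne i$, and
condition on the vertices of $Y$ in $k-1$ given cells, one from each $X_l$ with
$l\ne i,j$. The number of vertices of $Y\cap X_j$ that do not form an edge with
them is a sum of $s$ independent indicators, with mean at most $0.41s+1$. By
Hoeffding's inequality it is at least $s/2$ with probability at most
$e^{-s/100}$. We have
\[
2\rho s^t(2ts)^k+ks^{k-1}e^{-s/100}<\frac1{st}.
\]
So with probability greater than $1-1/(st)$, the set $Y$ contains no defective
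transversal and Theorem~\ref{thm:AGS} applies to $H[Y\setminus X_i]$. In that
event, take $s$ disjoint edges in $Y\setminus X_i$ and pair them arbitrarily with
the vertices of $Y\cap X_i$. This shows that $Y$ is tileable.

Hence every vertex of $R$ lies in more than $(1-1/(st))m^{st-1}$ edges. By
Theorem~\ref{thm:DH}, $X$ can be partitioned into edges of~$R$, so it is
tileable.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lma:lattice}}\label{sec:app}

The notion of closeness used here comes from Lo and Markstr\"om~\cite{LM2}. The
partition and the lattice follow Han~\cite{Han} and Han and Treglown~\cite{HT}.

\begin{proof}
Let $x,y\in V_i$, where $x=y$ is allowed. An \emph{$\ell$-connector} for $x,y$ is
a set $R$ of $t\ell-1$ other vertices such that $R\cup\{x\}$ and $R\cup\{y\}$ are
tileable. We say that $x,y$ are \emph{$(\ell,\beta)$-close} if they have at least
$\beta n^{t\ell-1}$ such connectors.

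\begin{clm}\label{clm:parts}
There are $\ell$ and $\beta>0$, depending only on~$t$, such that each $V_i$ can
be partitioned into parts of size at least $n/(8t^2)$ in which any two vertices
are $(\ell,\beta)$-close.
\end{clm}

\begin{proof}[Proof of claim]
Put $c=1/(4t^2)$, $p_0=8t^2$ and $\alpha=c/(2p_0^2)$. Define graphs
$J_0\subseteq J_1\subseteq\cdots$ on~$V_i$, with loops, as follows. Join $x,y$ in
$J_0$ if they are $(1,\alpha)$-close. Join them in $J_{j+1}$ if they are joined
in $J_j$ or have at least $\alpha n$ common neighbours in~$J_j$.

Vertices joined in $J_j$ are $(2^j,\beta_j)$-close for some
$\beta_j=\beta_j(t)>0$. This follows by induction from two constructions. A
connector can be enlarged by a disjoint clique. Also, if $R$ and $R'$ are
disjoint connectors for $x,z$ and for $z,y$, both avoiding $x$ and~$y$, and
$z\notin\{x,y\}$, then $R\cup\{z\}\cup R'$ is a connector for $x,y$. In both
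constructions only an $O(1/n)$ proportion of the choices overlap, and each
resulting set arises a bounded number of times.

By Proposition~\ref{prp:basic}, every vertex $x$ has a loop in~$J_0$. Moreover,
the number of $1$-connectors for $x,y$, summed over~$y$, is at least
$n^{k+1}/(2t^2)$. So $x$ has at least $cn$ neighbours in~$J_0$.

Let $p_j$, for $j\ge1$, be the largest size of a set in which no two distinct
vertices are joined in~$J_j$. We have $p_1<p_0$, as otherwise $p_0$
neighbourhoods in $J_0$ would cover at least $p_0cn-p_0^2\alpha n>n$ vertices.
Since the $p_j$ are non-increasing, there is $1\le j\le p_0$ with
$p_j=p_{j+1}=p$. Take $z_1,\dots,z_p$ pairwise non-adjacent in $J_{j+1}$, and let
$N_a$ be the neighbourhood of $z_a$ in~$J_j$. The sets $N_a$ cover $V_i$ by the
maximality of~$p$, and any two share fewer than $\alpha n$ vertices. Put
$Q_a=N_a\setminus\bigcup_{b\ne a}N_b$. Then $|Q_a|\ge cn/2$, and at most
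$p_0^2\alpha n=cn/2$ vertices lie outside $\bigcup Q_a$. Any two vertices of
$Q_a$ are joined in~$J_j$, since otherwise they could replace $z_a$ and give
$p_j>p$.

Each vertex outside $\bigcup Q_a$ has at least $cn/(2p_0)\ge\alpha n$ neighbours
of $J_0$ in some~$Q_a$. Add it to such a $Q_a$, and call the enlarged sets~$P_a$.
Every vertex of $P_a$ is joined in $J_{j+1}$ to all of~$Q_a$. So any two vertices
of $P_a$ are joined in $J_{j+2}\subseteq J_{p_0+2}$. We take $\ell=2^{p_0+2}$ and
$\beta=\beta_{p_0+2}$.
\end{proof}

Let $\mathcal P$ be the set of all parts in all classes. The \emph{index vector}
of $Y\subseteq V$ is $(|Y\cap P|)_{P\in\mathcal P}$. Transversals have at most
$(8t^2)^t$ different index vectors. Call such a vector \emph{rich} if it belongs
to at least $\mu n^t/(8t^2)^t$ cliques, and let $L\le\mathbb Z^{\mathcal P}$ be
generated by the rich vectors. Let $\chi(v)$ be the image in
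$\mathbb Z^{\mathcal P}/L$ of the index vector of~$\{v\}$. Then $\chi$ is a
labelling and $(i)$ holds.

For $(ii)$, put $m=t^2\ell$. An \emph{absorber} for a transversal $T$ is an
$m$-set $A$ disjoint from $T\cup X$ such that $A$ and $A\cup T$ are tileable.
Suppose that $T=\{x_1,\dots,x_t\}$ has a rich index vector. Choose a clique
$\{y_1,\dots,y_t\}$ with the same index vector and, for each~$i$, an
$\ell$-connector for $x_i,y_i$. If these sets are disjoint from each other and
from $T\cup X$, then their union is an absorber. So $T$ has at least $\beta'n^m$
absorbers, where $\beta'=\beta'(t,\mu)>0$.

Choose $\sigma$ with $\eta\ll\sigma\ll\nu,\beta'$. Select each tileable $m$-set
avoiding $X$ independently with probability $\sigma n^{1-m}$. The expected number
of selected sets is at most $\sigma t^mn$, and the expected number of
intersecting pairs is at most $mt^{2m}\sigma^2n$. By the inequalities of Markov
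and Chernoff, there is an outcome with at most $3\sigma t^mn$ sets and at most
$\sigma\beta'n/8$ intersecting pairs, in which every transversal with a rich
index vector has at least $\sigma\beta'n/2$ selected absorbers. Delete both
members of every intersecting pair. The remaining sets are disjoint, and each
such transversal keeps at least $\sigma\beta'n/4$ absorbers.

For each rich vector, greedily add $\lceil\sigma n\rceil$ \emph{spare} cliques
with that index vector, disjoint from $X$ and from all earlier choices. Let $U'$
be the union of the remaining selected sets and the spare cliques. It is
tileable, and $|U'|\le\nu n$.

Let $Y\subseteq V\setminus U'$ with $|Y|\le\eta n$ and $\chi(Y)=0$. The index
vector of $Y$ lies in~$L$. It can be written as $\sum a_{\mathbf r}\mathbf r$,
summed over the rich vectors, with integers $a_{\mathbf r}$ satisfying
$\sum|a_{\mathbf r}|\le C|Y|$ for some $C=C(t)$. To see this, fix a basis of $L$
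and express its members in terms of rich vectors. The coordinates with respect to
this basis are linear functions, and the number of possible sets of rich vectors
is bounded in terms of~$t$.

For each $\mathbf r$ with $a_{\mathbf r}<0$, add $|a_{\mathbf r}|$ spare cliques
with index vector $\mathbf r$ to~$Y$. The resulting set can be partitioned into
at most $C\eta n\le\sigma\beta'n/4$ transversals with rich index vectors. Assign
a different selected absorber to each of them. Each transversal together with its
absorber is tileable, and so are the unused selected sets and spare cliques.
Hence $U'\cup Y$ is tileable.
\end{proof}

\end{document}
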